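\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
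\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tGam}{\widetilde{\Gamma}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ol}{\overline}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spa}{Spa}

\begin{document}
\title[Vanishing at level $\Gamma_1(p^\infty)$]{A short proof of the vanishing theorem for Shimura varieties at level $\Gamma_1(p^\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caraiani, Gulotta, Hsu, Johansson, Mocz, Reinecke and Shih that certain unitary and symplectic Shimura varieties have no compactly supported $p$-torsion cohomology above the middle degree at level $\Gamma_1(p^\infty)$. The proof applies to every Shimura datum of Hodge type whose group is split at $p$. It deduces the theorem from Scholze's results on Siegel modular varieties by means of one finite open cover, taken at finite level, and an elementary lemma on profinite groups. It uses no diamonds and no quotient spaces.
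\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
The goal of this paper is to simplify the proof of the main theorem of \cite{CGH}. That theorem grew out of the conjectures of Calegari and Emerton on completed cohomology \cite{CE}. For a Shimura variety of Hodge type, Scholze showed that a compactly supported class with $\Z/p^r$-coefficients above the middle degree dies at level $\Gamma(p^m)$ for large $m$ \cite[Corollary 4.2.2]{Sch15}. The authors of \cite{CGH} found that, for certain groups, a smaller tower already has this property.

Let $F$ be a totally real or imaginary CM field. Give $V=F^{2n}$ the alternating form $\mathrm{Tr}_{F/\Q}(x^tJ_n\bar y)$, where $J_n=\left(\begin{smallmatrix}0&\Psi_n\\-\Psi_n&0\end{smallmatrix}\right)$ and $\Psi_n$ is the antidiagonal permutation matrix. Let $G/\Q$ be the group of $F$-linear similitudes of $V$ with multiplier in $\mathbb{G}_m$, and let $G^1\sub G$ be the group of isometries. The lattice $\cO_F^{2n}$ gives integral models. For either group, write $X_K$ for the locally symmetric variety of level $K$, $d$ for its complex dimension, and $\Gamma_1(p^m)$ for the group of $\Zp$-points congruent to $\left(\begin{smallmatrix}I_n&*\\0&I_n\end{smallmatrix}\right)$ modulo $p^m$.

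\begin{thm}[{\cite[Theorems 1.1.2 and 5.1.1]{CGH}}]\label{main}
Suppose that $p$ splits completely in $F$. For either $G$ or $G^1$, let $K^p$ be a neat tame level and let $K_m\sub\Gamma_1(p^m)$ be a decreasing sequence of compact open subgroups. Then
\[
\varinjlim_m H^i_c(X_{K^pK_m}(\C),\Z/p^r)=0\qquad\text{for all } i>d \text{ and } r\geq 1.
\]
\end{thm}

Caraiani, Gulotta and Johansson later generalized this as follows. The generalization costs us nothing, so we prove it as well.

\begin{thm}[{\cite[Theorem 1.1]{CGJ}}]\label{hodge}
Let $(G,D)$ be any Shimura datum of Hodge type such that $G_{\Qp}$ is split, with Shimura varieties $X_K$ of dimension $d$. Let $N$ be the unipotent radical of a Borel subgroup of $G_{\Qp}$, let $H\sub N(\Qp)$ be a compact subgroup, and let $K^p$ be a neat tame level. Then
\[
\varinjlim_{K_p\supseteq H} H^i_c(X_{K^pK_p}(\C),\Z/p^r)=0\qquad\text{for all } i>d \text{ and } r\geq 1.
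\]
\end{thm}

Like the two earlier proofs, ours starts from the Hodge--Tate period map, the anticanonical tower of the Siegel modular variety, and the primitive comparison theorem. It uses no result of \cite{CGH} or \cite{CGJ}.

\begin{remark}
In \cite[\S 6]{CGH}, Theorem \ref{main} is applied to remove a nilpotent ideal from the construction of Galois representations. That argument needs only the statement of the theorem, and we do not revisit it.
\end{remark}

\subsection{Strategy}
The proof in \cite{CGH} treats the compactified Shimura variety of level $H$ as a diamond, maps it to the quotient of an adic flag variety by $H$, and bounds every stalk of the higher direct images. This requires a Hochschild--Serre spectral sequence for diamonds, a study of the compactifications under group quotients, perfectoidness at arbitrary closed subgroups of a parabolic, a construction of invariant rational neighborhoods, quotients of perfectoid spaces by finite groups, and Scheiderer's theorem on spectral spaces. The proof in \cite{CGJ} follows the same plan, with results on quotients of diamonds in place of the invariant neighborhoods.

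We stay on one variety of finite level and record $H$ in the coefficient sheaf. Two observations then make all of the above unnecessary.

The first is that an upper bound on the degrees of cohomology passes from an open normal subgroup of $H$ to $H$, and from a pro-$p$ group to its closed subgroups (Lemma \ref{devissage}). So we may shrink $H$ \emph{after} choosing finitely many open sets, and we never have to make them invariant. The same lemma transfers acyclicity from the particular perfectoid spaces built by Scholze to all the levels we need.

The second is that the flag variety has a finite cover resembling a handle decomposition (Lemma \ref{cover}). There is one open set for each Schubert cell, and the sets belonging to different cells of the same dimension are disjoint. Over the set belonging to a cell of dimension $e$, and over its intersections with the others, cohomology at level $H$ lies in degrees at most $d-e$. A nonempty intersection of $a+1$ of the sets involves a cell of dimension at least $a$. The \v{C}ech spectral sequence therefore vanishes in total degrees above $d$.

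\begin{example}
For the modular curve, we cover $\PP^1$ by a disc around $\infty$ and a disc in $\A^1$. At level $\Gamma_1(p^\infty)$, the first disc contributes in degrees at most $1$. The second disc and the annulus where they meet contribute only in degree $0$. The Mayer--Vietoris sequence gives $H^2_c=0$.
\end{example}

\begin{remark}
Several ideas below are borrowed. Balancing the dimension of a Schubert cell against the codimension of a subgroup of $N$ is the central idea of \cite{CGH}, and the use of Borel orbits for this comes from \cite{CGJ}. Contracting a big cell into the anticanonical locus goes back to \cite{Sch15} and, at intermediate level, to Ludwig \cite{Lud} and \cite[\S 4.5]{CGH}. Step 2 of Proposition \ref{acyclic} is Scholze's treatment of the boundary; compare \cite[Proposition 5.1.4]{CGH}. Lemma \ref{devissage} adapts standard arguments on cohomological dimension \cite[Chapter I, \S\S 3--4]{Ser}. Analytic neighborhoods of Schubert cells also appear in the work of Boxer and Pilloni on coherent cohomology \cite{BP}. Our contribution is to replace the analysis of the fibers of the period map by the two observations above.
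\end{remark}

\subsubsection{Organization of the paper}
Section \ref{sec:coh} contains the lemma on profinite groups and recalls facts about $\cO^+/p$. Section \ref{sec:siegel} proves an acyclicity statement on Siegel modular varieties. Section \ref{sec:flag} constructs the cover, and Section \ref{sec:vanishing} proves the theorems.

\subsubsection{Conventions}
We put $C=\C_p$ and fix an isomorphism $\C\cong C$. We use it to view complex varieties as varieties over $C$, and we identify singular and \'etale cohomology. Varieties may be reducible, and rigid spaces are regarded as adic spaces. The word ``almost'' refers to the maximal ideal of $\cO_C$. An appeal to \emph{compactness} means the following consequence of the compactness of the constructible topology: in a spectral space, an open set which contains the intersection of a decreasing family of quasicompact opens contains a member of the family.

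\section{Profinite groups and cohomology}\label{sec:coh}

\subsection{Changing the subgroup}
Let $\Pi$ be a profinite group. A \emph{cohomology theory} for $\Pi$ is a cohomological $\delta$-functor $(h^i)_{i\geq0}$ on smooth $\Fp$-representations of $\Pi$ which commutes with filtered colimits and satisfies $h^i=0$ for all large $i$. Its values will be $\Fp$-vector spaces or almost $\cO_C$-modules. For a closed subgroup $H\sub\Pi$, let $\Ind_H^\Pi\Fp$ be the space of locally constant functions $\Pi/H\to\Fp$, and put
\[
c(H)=\sup\{\,i \mid h^i(\Ind_H^\Pi\Fp)\neq0\,\}\in\Z\cup\{-\infty\}.
\]

\begin{example}\label{tower}
Let $(Y_K)_K$, indexed by the open subgroups of $\Pi$, be a tower of finite \'etale covers forming a $\Pi$-torsor over a variety $Y$. A smooth representation $M$ defines a sheaf $\LL_M$ on $Y$, which is a filtered colimit of local systems. The functors $h^i(M)=H^i_c(Y,\LL_M)$ form a cohomology theory. The sheaf attached to $\Ind_K^\Pi\Fp$ is the direct image of $\Fp$ along $Y_K\to Y$, so
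\[
h^i(\Ind_H^\Pi\Fp)=\varinjlim_{K\supseteq H}H^i_c(Y_K,\Fp).
\]
\end{example}

\begin{lemma}\label{devissage}
Fix a cohomology theory for $\Pi$, and let $H'\sub H$ be closed subgroups of $\Pi$.
\begin{enumerate}
\item If $H$ is pro-$p$, then $c(H')\leq c(H)$.
\item If $H'$ is open and normal in $H$, then $c(H)\leq c(H')$.
\item If $H'$ is normal in $H$ and $H/H'\cong\Zp$, then $c(H)\leq c(H')+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Smooth induction is exact and transitive and commutes with filtered colimits. Replacing $h^i$ by $h^i\circ\Ind_H^\Pi$, we may assume that $H=\Pi$.

(1) Every smooth representation of $H$, in particular $\Ind_{H'}^H\Fp$, is a filtered union of finite successive extensions of the trivial representation.

(2) Put $Q=H/H'$. We may assume that $c(H)\neq-\infty$. Let $i$ be maximal such that $h^i(M)\neq0$ for some finite-dimensional representation $M$ of $Q$; then $c(H)\leq i$. Choose a surjection $\Fp[Q]^k\to M$. By maximality $h^{i+1}$ vanishes on its kernel, so $h^i(\Fp[Q])^k\to h^i(M)$ is surjective. Since $\Fp[Q]\cong\Ind_{H'}^H\Fp$, we get $i\leq c(H')$.

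(3) Identify $\Ind_{H'}^H\Fp$ with the locally constant functions on $\Zp$. The operator $f(x)\mapsto f(x+1)-f(x)$ is surjective, because the partial sums of a function of period $p^k$ have period $p^{k+1}$. Now apply $h^\bullet$ to the resulting exact sequence
\[
0\to\Fp\to\Ind_{H'}^H\Fp\to\Ind_{H'}^H\Fp\to0.\qedhere
\]
\end{proof}

\begin{cor}\label{unipotent}
Let $N'\sub N$ be unipotent algebraic groups over $\Qp$, and suppose that the closed subgroup $H\sub\Pi$ is identified with a compact subgroup of $N(\Qp)$. Then
\[
c(H)\leq c(H\cap N'(\Qp))+\dim N-\dim N'.
\]
\end{cor}

\begin{proof}
A proper subalgebra of a nilpotent Lie algebra is strictly smaller than its normalizer. So there is a chain of algebraic subgroups $N'=N_0\sub\dots\sub N_k=N$, each normal of codimension one in the next. The successive quotients of the groups $H\cap N_i(\Qp)$ are compact subgroups of $\Qp$, hence trivial or isomorphic to $\Zp$. Apply Lemma \ref{devissage}(3).
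\end{proof}

\subsection{The sheaf $\cO^+/p$}\label{facts}
We list the standard facts that we need. The rigid spaces in this list are quasicompact and quasiseparated over $C$, and $\cO^+/p$ is a sheaf on the \'etale site.

\begin{enumerate}
\item[(a)] The \'etale cohomology of $\Fp$-sheaves on such a space commutes with filtered colimits and vanishes above a degree that depends only on the space \cite[\S 2.3 and Corollary 2.8.3]{Hub}.

\item[(b)] For a finite morphism $q$, the functor $q_*$ is exact \cite[\S 2.6]{Hub}, and $q_*(\cG\otimes\cO^+/p)=q_*\cG\otimes\cO^+/p$ for every $\Fp$-sheaf $\cG$. Indeed, $q^*(\cO^+/p)=\cO^+/p$, since the geometric stalk of $\cO^+/p$ at a point is the reduction modulo $p$ of the valuation ring of the completed algebraic closure of its residue field.

\item[(c)] Let $\ol Y$ be a proper variety with adic space $\ol\cY$, and let $\cG$ be a constructible $\Fp$-sheaf on $\ol Y$. Then
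\[
H^i_\et(\ol Y,\cG)\otimes\cO_C/p\to H^i_\et(\ol\cY,\cG\otimes\cO^+/p)
\]
is an almost isomorphism (\cite[Theorem 3.13]{Sch13} and \cite[Theorem 3.7.2]{Hub}).

\item[(d)] Let $\cZ\sim\varprojlim_k\cZ_k$ in the sense of \cite[Definition 7.14]{Sch12}, where $\cZ$ is affinoid perfectoid and the $\cZ_k$ are rigid spaces with finite transition maps. Then $\varinjlim_kH^i_\et(\cZ_k,\cO^+/p)$ is almost zero for $i>0$, and is almost isomorphic to $\cO^+(\cZ)/p$ for $i=0$ \cite[Proposition 7.13 and Corollary 7.18]{Sch12}.

\item[(e)] Let $\cW$ be affinoid perfectoid. The zero locus $\cZ$ of an ideal of $\cO(\cW)$ is naturally affinoid perfectoid, and $\cO(\cW)\to\cO(\cZ)$ has dense image. One calls $\cZ$ \emph{strongly Zariski closed} if $\cO^+(\cW)\to\cO^+(\cZ)$ is almost surjective. This property is stable under pullback along maps of affinoid perfectoid spaces \cite[Lemmas 2.2.2 and 2.2.9]{Sch15}.
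\end{enumerate}

\section{Siegel modular varieties}\label{sec:siegel}

\subsection{The period map and the anticanonical tower}\label{scholze}
Let $V$ be a symplectic $\Q$-vector space of dimension $2g$, with a fixed symplectic basis, and let $\tG=\mathrm{GSp}(V)$. Fix a tame level $\tK^p$ contained in a principal congruence subgroup of level at least $3$ and prime to $p$. For a compact open subgroup $K\sub\tG(\Qp)$, let $S_K$ be the Siegel modular variety of level $\tK^pK$ over $C$. Let $S_K^*$ be its minimal compactification and $\cS_K^*$ the associated adic space. The transition maps are finite and surjective. We let $\tG(\Qp)$ act on the tower on the left.

Let $\LG$ be the Grassmannian of Lagrangian subspaces of $V_C$, in its Pl\"ucker embedding. We use the same symbol for a subvariety of $\LG$ and for its adic space. For a Lagrangian $L\sub V_{\Qp}$, let $\Omega_L\sub\LG$ be the locus of Lagrangians transverse to $L_C$. It is an affine space, equal to the nonvanishing locus of a linear form $s_L$ in the Pl\"ucker coordinates.

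The basis gives a decomposition $V_{\Qp}=L_0\oplus L_1$ into Lagrangians. Taking graphs of maps $L_1\to L_0$ identifies $\Omega_{L_0}$ with the space of symmetric $g\times g$ matrices. Let $\B\sub\Omega_{L_0}$ be the closed unit polydisc. The element $\gamma\in\tG(\Qp)$ which is $p$ on $L_0$ and $1$ on $L_1$ acts on $\Omega_{L_0}$ as multiplication by $p$. Let $\tGam_0(p)\sub\tG(\Zp)$ be the stabilizer of $L_0$ modulo $p$, and let $\tGam(p^m)$ be the principal congruence subgroup. For $m\geq1$ we have the pro-$p$ group
\[
P_m=\{\,\delta\in\tGam(p^m)\cap\mathrm{Sp}(V_{\Qp})\mid \delta L_0=L_0\,\}.
\]

For $0\leq\epsilon<1/2$, Scholze defines the anticanonical locus $\cA(\epsilon)\sub\cS^*_{\tGam_0(p)}$, denoted $\mathcal{X}^*_{\Gamma_0(p)}(\epsilon)_a$ in \cite{Sch15}. It is a quasicompact open subset which shrinks as $\epsilon$ decreases. We indicate its preimages at deeper levels by a subscript.

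\begin{thm}[Scholze]\label{input}\leavevmode
\begin{enumerate}
\item There is a perfectoid space $\cS^*_\infty\sim\varprojlim_K\cS_K^*$ with a $\tG(\Qp)$-equivariant map of adic spaces $\pi_\HT\colon\cS^*_\infty\to\LG$. It sends an abelian variety $A/C$ with trivialized Tate module to its Hodge--Tate filtration $\Lie A\sub V_C$.
\item We have $\bigcap_{\epsilon>0}\cA_\infty(\epsilon)=\pi_\HT^{-1}(\B(\Qp))$.
\item The space $\cA_\infty(\epsilon)$ is affinoid perfectoid. The spaces $\cA_{\tGam(p^m)}(\epsilon)$ are affinoid for large $m$, and $\varinjlim_m\cO(\cA_{\tGam(p^m)}(\epsilon))$ has dense image in $\cO(\cA_\infty(\epsilon))$.
\item For each $m\geq1$ there is an affinoid perfectoid space
\[
\cA_{P_m}(\epsilon)\sim\varprojlim_{K\supseteq P_m}\cA_K(\epsilon),
\]
and its boundary is strongly Zariski closed.
\end{enumerate}
\end{thm}

The references in this paragraph are to \cite{Sch15}. Part (1) is in Theorem 3.3.18. Part (2) is Lemma 3.3.20, the intersection being the closure of $\cA_\infty(0)$. Part (3) is Theorem 3.2.36. The space in (4) is the pullback of the affinoid perfectoid space of level $\Gamma_1(p^m)\cap\Gamma_0(p^\infty)$ in Proposition 3.2.33 along the finite \'etale map of Lemma 3.2.35. Its boundary is pulled back from level $\Gamma_0(p^\infty)$, where it is strongly Zariski closed; see Corollary 3.2.19 and the proof of Theorem 3.3.18.\footnote{This last property is now known to be automatic \cite[Remark 7.5]{BS}. As in \cite{CGH}, we read the determinant condition in Scholze's definition of $\Gamma_0(p^m)$ as a condition on the multiplier. His towers are defined over $\Qp$, and their limits live over $\Qp^{\mathrm{cycl}}$. Extending scalars from $\Qp$ to $C$ replaces each limit by its fiber product over $\Qp^{\mathrm{cycl}}$ with the affinoid perfectoid space $\Zp^\times\times\Spa(C,\cO_C)$, which preserves all four assertions.}

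\subsection{Acyclicity over a big cell}\label{local}
Call a subset of $\LG$ \emph{rational} if it has the form
\[
\{\,|f_1|,\dots,|f_k|\leq|f_0|\,\},
\]
where $f_0,\dots,f_k$ are forms of the same degree in the Pl\"ucker coordinates with no common zero on $\LG$. Rational subsets are quasicompact and open. They are permuted by $\tG(\Qp)$, and taking products of forms shows that they are closed under finite intersections. Their preimages under a map from an affinoid to $\Omega_L$ are rational in the usual sense, as one sees by dividing the $f_i$ by a power of $s_L$.

We say that a rational subset $U$ is \emph{defined at level $K$} if $\pi_\HT^{-1}(U)$ is the preimage of a quasicompact open $\cU_K\sub\cS_K^*$, which is then unique. Since $|\cS^*_\infty|=\varprojlim_K|\cS^*_K|$, this holds for all sufficiently small $K$.

Let $Y\sub S_K$ be a closed subvariety and $j\colon Y\to\ol Y$ the inclusion into its closure in $S_K^*$. The preimages $Y_{K'}\sub S_{K'}$ of $Y$, for $K'\sub K$, form a $K$-torsor, so we have the sheaves $\LL_M$ of Example \ref{tower}. If $U$ is defined at level $K$, the almost modules
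\[
h^i_U(M)=H^i_\et(\ol\cY\cap\cU_K,\ j_!\LL_M\otimes\cO^+/p)
\]
form a cohomology theory for $K$, by \S\ref{facts}(a). Let $c_U$ be the associated function on closed subgroups.

\begin{prop}\label{acyclic}
Let $K$ and $Y$ be as above, let $L\sub V_{\Qp}$ be a Lagrangian, and let $U\sub\Omega_L$ be a rational subset of $\LG$ defined at level $K$. If a closed subgroup $H\sub K\cap\mathrm{Sp}(V_{\Qp})$ stabilizes $L$, then $c_U(H)\leq0$.
\end{prop}

\begin{proof}
\emph{Step 1: moving $U$ into the anticanonical locus.}
By Theorem \ref{input}(2) and compactness, we can fix $\epsilon>0$ with $\pi_\HT(\cA_\infty(\epsilon))\sub\Omega_{L_0}$. We drop $\epsilon$ from the notation. The sets $\pi_\HT^{-1}(p^k\B)$ have intersection $\pi_\HT^{-1}(0)\sub\cA_\infty$, so compactness also gives a $k$ with $\pi_\HT^{-1}(p^k\B)\sub\cA_\infty$.

The assertion is unchanged if we transport $(K,Y,L,U,H)$ by an element of $\tG(\Qp)$. This group is transitive on Lagrangians, so we may assume that $L=L_0$. As $U$ is quasicompact, after applying a power of $\gamma$ we may also assume that $U\sub p^k\B$. Then $\pi_\HT^{-1}(U)$ is a rational subset of the affinoid $\cA_\infty$. A rational subset is unchanged by small perturbations of the functions defining it. By Theorem \ref{input}(3), we can therefore choose $m\geq1$ such that $\tGam(p^m)\sub K$, the space $\cA_{\tGam(p^m)}$ is affinoid, and $\cU_{\tGam(p^m)}$ is a rational subset of it.

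\emph{Step 2: the group $P_m$.}
Let $K'$ run over the open subgroups with $P_m\sub K'\sub\tGam(p^m)$. Let $\cZ_{K'}$ and $\partial\cZ_{K'}$ be the preimages in $\cU_{K'}$ of $\ol Y$ and $\ol Y\setminus Y$. By \S\ref{facts}(b), we have $h^i_U(\Ind_{K'}^K\Fp)=H^i_\et(\cZ_{K'},j_!\Fp\otimes\cO^+/p)$, where $j$ now denotes the inclusion of the complement of $\partial\cZ_{K'}$. We thus have long exact sequences
\[
\dots\to h^i_U(\Ind_{K'}^K\Fp)\to H^i_\et(\cZ_{K'},\cO^+/p)\to H^i_\et(\partial\cZ_{K'},\cO^+/p)\to\cdots.
\]

The preimages $\cZ$ and $\partial\cZ$ of these spaces in $\cA_{P_m}$ are zero loci of ideals in a rational subset. By Theorem \ref{input}(4) and \S\ref{facts}(e), they are affinoid perfectoid, with $\cZ\sim\varprojlim\cZ_{K'}$ and $\partial\cZ\sim\varprojlim\partial\cZ_{K'}$. Since $Y$ is closed in $S_K$, the subspace $\partial\cZ\sub\cZ$ is the pullback of the boundary of $\cA_{P_m}$, so it is strongly Zariski closed.

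Now take the colimit over $K'$ and apply \S\ref{facts}(d). We find that $h^i_U(\Ind_{P_m}^K\Fp)$ vanishes for $i\geq2$. For $i=1$ it is the cokernel of $\cO^+(\cZ)/p\to\cO^+(\partial\cZ)/p$, which is almost zero. Hence $c_U(P_m)\leq0$.

\emph{Step 3: the group $H$.}
The subgroup $H\cap P_m=H\cap\tGam(p^m)$ is open in $H$, so it contains an open normal subgroup $H'$ of $H$. Parts (2) and (1) of Lemma \ref{devissage} give
\[
c_U(H)\leq c_U(H')\leq c_U(P_m)\leq0.\qedhere
\]
\end{proof}

\section{A cover of the flag variety}\label{sec:flag}

From now on $(G,D)$, $d$ and $N$ are as in Theorem \ref{hodge}. We fix an embedding of $(G,D)$ into a Siegel datum with group $\tG=\mathrm{GSp}(V)$.

\subsection{Schubert cells}\label{schubert}
Let $T\sub G_{\Qp}$ be a split maximal torus normalizing $N$, and call the roots in $N$ positive. As $G_{\Qp}$ is split, the conjugacy class of Hodge cocharacters contains a cocharacter $\mu$ of $T$. It decomposes $V_{\Qp}$ into two Lagrangian weight spaces. By \cite[Theorem 2.1.3]{CS}, $\pi_\HT$ sends all points coming from the Shimura tower of $G$ into the $G_C$-orbit $\Fl\sub\LG$ of one of these weight spaces.\footnote{For the groups of Theorem \ref{main} this is elementary. The Hodge--Tate filtration is an $F$-stable Lagrangian which is free of rank $n$ over $F\otimes_\Q C$, and such subspaces form a single orbit.} This orbit is a projective variety of dimension $d$. Inverting $\mu$ if necessary, we assume that it is the orbit of the space of larger weight.

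For $\lambda$ in the Weyl orbit of $\mu$, write $V_{\Qp}=x_\lambda\oplus L_\lambda$ for the weight decomposition, with $x_\lambda$ of larger weight. The Bruhat decomposition reads
\[
\Fl=\bigsqcup_\lambda\Fl^\lambda,\qquad \Fl^\lambda=N_C\cdot x_\lambda .
\]
Put $d_\lambda=\dim\Fl^\lambda$, and let $N_\lambda\sub N$ be the stabilizer of $L_\lambda$.

\begin{lemma}\label{cells}\leavevmode
\begin{enumerate}
\item The complement of $\Fl^\lambda$ in its Zariski closure $\ol{\Fl^\lambda}$ is a union of cells of smaller dimension.
\item The cell $\Fl^\lambda$ is a closed subvariety of $\Omega_{L_\lambda}$.
\item We have $\dim N-\dim N_\lambda=d-d_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds for the orbits of any algebraic group. The root group of a root $\alpha$ stabilizes $x_\lambda$ exactly when $\langle\alpha,\lambda\rangle\geq0$, and stabilizes $L_\lambda$ exactly when $\langle\alpha,\lambda\rangle\leq0$. Since $N$ is the product of its root groups in any order, $\Fl^\lambda$ is the orbit of $x_\lambda$ under $N_\lambda$. This unipotent group acts on the affine variety $\Omega_{L_\lambda}$, which contains $x_\lambda$, and its orbits there are closed \cite[Proposition 4.10]{Bor}. This proves (2). Finally,
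\[
d_\lambda=\#\{\alpha>0\mid\langle\alpha,\lambda\rangle<0\},\qquad
\dim N-\dim N_\lambda=\#\{\alpha>0\mid\langle\alpha,\lambda\rangle>0\}.
\]
The sum of these is the number of all roots with $\langle\alpha,\lambda\rangle<0$, which is $\dim\Fl=d$.
\end{proof}

\subsection{Thickening the cells}

\begin{lemma}\label{cover}
There are rational subsets $U_\lambda$ of $\LG$, with $U_\lambda\sub\Omega_{L_\lambda}$, which cover the adic space $\Fl$ and satisfy $U_\lambda\cap U_{\lambda'}=\emptyset$ whenever $\lambda\neq\lambda'$ and $d_\lambda=d_{\lambda'}$.
\end{lemma}

\begin{proof}
Let $t_i$ be the Pl\"ucker coordinates. For each $\lambda$, put $s_\lambda=s_{L_\lambda}$ and choose finitely many forms $f_{\lambda,l}$, of a common degree $e\geq1$, which cut out $\ol{\Fl^\lambda}$. For integers $a,b\geq0$, define
\begin{align*}
B_\lambda(a)&=\{\,|p^at_i|\leq|s_\lambda|\text{ for all }i\,\},\\
U_\lambda(a,b)&=B_\lambda(a)\cap\{\,|p^{-b}f_{\lambda,l}|\leq|s_\lambda^e|\text{ for all }l\,\}.
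\end{align*}
Raising the first set of inequalities to the power $e$ shows that $U_\lambda(a,b)$ is rational. The open sets $B_\lambda(a)$ increase with $a$ and have union $\Omega_{L_\lambda}$. The sets $U_\lambda(a,b)$ decrease with $b$, and by Lemma \ref{cells}(2) their intersection is $B_\lambda(a)\cap\Fl^\lambda$.

We argue by induction on $k\geq0$. Suppose that the $U_\nu$ with $d_\nu<k$ have been chosen and that their union $W$ contains all cells of dimension less than $k$. If $d_\lambda=k$, then $\ol{\Fl^\lambda}\setminus W$ is closed in $\LG$, hence quasicompact. By Lemma \ref{cells}(1), it lies in $\Fl^\lambda\sub\Omega_{L_\lambda}$. We can therefore fix $a$ such that it lies in $B_\lambda(a)$ for each such $\lambda$. Then $W\cup U_\lambda(a,b)$ contains $\Fl^\lambda$ for every $b$.

If $\lambda\neq\lambda'$, then $\bigcap_b\big(U_\lambda(a,b)\cap U_{\lambda'}(a,b)\big)\sub\Fl^\lambda\cap\Fl^{\lambda'}=\emptyset$. By compactness, the sets $U_\lambda(a,b)$ with $d_\lambda=k$ are pairwise disjoint for large $b$. Take these as the $U_\lambda$.
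\end{proof}

\section{Proof of the vanishing theorem}\label{sec:vanishing}

We fix subsets $U_\lambda$ as in Lemma \ref{cover}.

\subsection{Subvarieties of the Siegel modular variety}

\begin{prop}\label{global}
Let $\tK^p$ be as in \S\ref{scholze}, and let $K\sub\tG(\Qp)$ be a level at which every $U_\lambda$ is defined. Let $Y\sub S_K$ be a closed subvariety, each of whose $C$-points lifts to a point of $\pi_\HT^{-1}(\Fl)$. Then for every closed subgroup $H\sub K\cap N(\Qp)$,
\[
\varinjlim_{K'\supseteq H}H^i_c(Y_{K'},\Fp)=0\qquad\text{for } i>d.
\]
\end{prop}

\begin{proof}
The map $|\cS^*_\infty|\to|\cS^*_K|$ is closed, being an inverse limit of finite surjective morphisms. So the image of $\pi_\HT^{-1}(\Fl)$ is closed. It contains $Y(C)$, which is dense in $\ol\cY$, and hence it contains $\ol\cY$. It follows that the open sets $\cU_{\lambda,K}$ cover $\ol\cY$.

For a nonempty set $I$ of indices $\lambda$, put $U_I=\bigcap_{\lambda\in I}U_\lambda$. This is a rational subset defined at level $K$. With $M=\Ind_H^K\Fp$, the alternating \v{C}ech spectral sequence of our cover is
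\[
E_1^{a,b}=\bigoplus_{\#I=a+1}h^b_{U_I}(M)\ \Longrightarrow\ H^{a+b}_\et(\ol\cY,\ j_!\LL_M\otimes\cO^+/p),
\]
in almost modules. Suppose that $\#I=a+1$ and $U_I\neq\emptyset$. The nonnegative integers $d_\lambda$ for $\lambda\in I$ are then distinct, so some $\lambda\in I$ has $d_\lambda\geq a$. We have $U_I\sub\Omega_{L_\lambda}$. The group $H_\lambda=H\cap N_\lambda(\Qp)$ stabilizes $L_\lambda$, and it lies in $\mathrm{Sp}(V_{\Qp})$ because it is unipotent. Proposition \ref{acyclic} gives $c_{U_I}(H_\lambda)\leq0$. By Corollary \ref{unipotent} and Lemma \ref{cells}(3),
\[
c_{U_I}(H)\leq d-d_\lambda\leq d-a.
\]

Thus $E_1^{a,b}=0$ for $a+b>d$. Apply \S\ref{facts}(c) to the sheaves attached to the finite-dimensional subrepresentations of $M$ and pass to the colimit. This shows that $H^i_c(Y,\LL_M)\otimes\cO_C/p$ is almost zero for $i>d$. An almost zero free $\cO_C/p$-module is zero, so $H^i_c(Y,\LL_M)=0$. By Example \ref{tower}, this is the assertion.
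\end{proof}

\subsection{Shimura varieties}
It remains to adjust the levels. We will use the fact that a compact subgroup of a locally profinite group normalizes arbitrarily small compact open subgroups: any compact open subgroup has finitely many conjugates under it, and one can intersect them.

For neat compact open subgroups $\tK'\sub\tK$ of $\tG(\A_f)$, the variety $X_{\tK'\cap G(\A_f)}$ is open and closed in the pullback of $X_{\tK\cap G(\A_f)}$ to the Siegel modular variety of level $\tK'$. Indeed, both are finite \'etale over $X_{\tK\cap G(\A_f)}$, and the map on fibers is an injection of coset spaces. By \cite[Proposition 1.15]{Del}, there is a neat $\tK$ for which $X_{\tK\cap G(\A_f)}$ embeds as a closed subvariety of the Siegel modular variety of level $\tK$. The same therefore holds for every smaller $\tK$.

\begin{proof}[Proof of Theorem \ref{hodge}]
By induction on $r$, we may assume that $r=1$. Choose a compact open subgroup $K_p\supseteq H$ of $G(\Qp)$ and put $\Pi=K^pK_p$. The Shimura tower is a $\Pi$-torsor over $X_\Pi$. For the cohomology theory of Example \ref{tower}, we must show that $c(K^pH)\leq d$.

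Choose $\tK^p\sub\tG(\A_f^p)$ normalized by $K^p$, and then $K\sub\tG(\Qp)$ normalized by $H$. For open $K'\sub K$, put $\Pi(K')=\tK^pK'\cap G(\A_f)$. We take $\tK^p$ and $K$ so small that:
\begin{itemize}
\item $\tK^p$ is as in \S\ref{scholze}, and $\Pi(K)\sub\Pi$;
\item $Y=X_{\Pi(K)}$ is a closed subvariety of $S_K$;
\item every $U_\lambda$ is defined at level $K$.
\end{itemize}
Each $C$-point of $Y$ lifts to the Shimura tower of $G$, and hence to $\pi_\HT^{-1}(\Fl)$. So Proposition \ref{global} applies to $Y$ and $H'=H\cap K$.

For $H'\sub K'\sub K$, the variety $X_{\Pi(K')}$ is open and closed in $Y_{K'}$. The restriction maps
\[
H^i_c(Y_{K'},\Fp)\to H^i_c(X_{\Pi(K')},\Fp)
\]
are therefore surjective, and they commute with the transition maps. Passing to the colimit gives $c(J)\leq d$, where
\[
J=\bigcap_{K'\supseteq H'}\Pi(K')=\big(\tK^p\cap G(\A_f^p)\big)\times H'.
\]
The group $J$ is open and normal in $K^pH$, so Lemma \ref{devissage}(2) gives $c(K^pH)\leq d$.
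\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Again we may take $r=1$. The similitude group $G$ has a Shimura datum of Hodge type, and $G_{\Qp}$ is split because $p$ splits completely in $F$. The compact group $H=\bigcap_mK_m$ lies in the unipotent radical of the Siegel parabolic, hence in that of a Borel subgroup. The $K_m$ are cofinal among the compact open subgroups containing $H$. The statement for $G$ is thus a case of Theorem \ref{hodge}.

For $G^1$, let $K'\sub G(\A_f)$ be neat. The symmetric space of $G^1$ is a connected component of $D$. If an element of $G(\Q)$ preserves this component and lies in $G^1(\A_f)K'$, its multiplier lies in $\Q_{>0}\cap\widehat\Z^\times=\{1\}$. It follows that the variety for $G^1$ of level $K'\cap G^1(\A_f)$ is a union of connected components of the variety for $G$ of level $K'$.

Given a neat $K^p\sub G^1(\A_f^p)$, choose a neat $K'^p\sub G(\A_f^p)$ which is normalized by $K^p$ and satisfies $K'^p\cap G^1(\A_f^p)\sub K^p$. Apply Theorem \ref{hodge} to $K'^p$ and $H$, and restrict to these components. This proves the statement for $G^1$ at tame level $K'^p\cap G^1(\A_f^p)$. Lemma \ref{devissage}(2) then gives it at tame level $K^p$.
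\end{proof}

\begin{remark}
The splitness of $G_{\Qp}$ was used only to find a stratification of $\Fl$ over $C$, and Lagrangians $L_\lambda$ over $\Qp$, with the three properties in Lemma \ref{cells}. These can exist for other groups. Consider the case left open in \cite[Remark 1.2.2]{CGH}, where $n=1$ and $F$ is the compositum of a real quadratic field $F^+$ in which $p$ is inert and an imaginary quadratic field in which $p$ splits. Put $E=F^+\otimes\Qp$. Then $V_{\Qp}=E^2\oplus(E^2)^\vee$, $N(\Qp)=E$ and $\Fl=\PP^1\times\PP^1$. Every $\Qp$-subspace $L'\sub E^2$ gives a Lagrangian $L=L'\oplus L'^\perp$.

Take $L'=E\oplus0$ for the cell $\A^2$, take $L'=0\oplus E$ for the point $(\infty,\infty)$, and take $L'=\Qp^2$ for both $\A^1\times\{\infty\}$ and $\{\infty\}\times\A^1$. In the last case $\Omega_L\cap\Fl$ is the complement of the diagonal, which contains both cells as closed subvarieties, and the stabilizer of $L$ in $N$ has codimension one. The three properties hold, so the conclusion of Theorem \ref{main} is true in this case too.
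\end{remark}

\end{document}
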